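\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\ep{\varepsilon}

\title{The diameter of distance-biregular graphs\\ with girth deficiency two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-biregular graph with diameter $d$ and girth $2d-2$. We prove that $d\le7$, with no hypothesis on the eccentricities or on the degrees. In particular, if $d$ is even then $d=4$ or $d=6$, and both values occur. The proof attaches a bounded positive integer to every pair of algebraically conjugate eigenvalues and compares its size with its $2$-adic valuation. Diameters $8$ and $10$ also require some Diophantine analysis.
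\end{abstract}

{\it Keywords: Distance-biregular graph, Girth, Moore geometry, Eigenvalue multiplicity}

{\it Math. Subj. Class.: 05C50, 05E30, 11D41}

\section{Introduction}

All graphs in this paper are finite and connected. A bipartite graph with partition classes $A$ and $B$ is {\em distance-biregular} if, for any vertices $u,w$ at distance $i$, the numbers of neighbours of $w$ at distance $i-1$ and $i+1$ from $u$ depend only on $i$ and on the class $\pi$ containing $u$. We denote these numbers by $\gamma_i^\pi$ and $\beta_i^\pi$. The basic theory is due to Delorme \cite{del} and to Godsil and Shawe-Taylor \cite{gst}. The regular examples are the bipartite distance-regular graphs.

A distance-biregular graph with diameter $d$ and girth $2d$ is the incidence graph of a generalized polygon, and Feit and Higman \cite{fh} showed that $d\le8$ when all degrees are at least three. The next case is girth $2d-2$, or {\em girth deficiency two}. Lato \cite{lato1} gave a spectral characterization of these graphs and asked which diameters are possible \cite[Problem 5.5.2]{lato2}. Symmetric designs give examples with $d=3$, and partial geometries and Steiner systems give examples with $d=4$. The subdivision graph of the Petersen graph has $d=6$.

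For regular graphs, Cioab\u a, Koolen and Nozaki \cite{ckn} proved that $d\le14$ and $d\ne11$. Argenti and Siciliano \cite{as} recently studied the {\em unbalanced} graphs, those whose two classes have different eccentricities. They proved that $d\le26$ or $d\in\{48,50\}$, and conjectured that $d\le6$. An unbalanced graph is in fact the incidence graph of a Moore geometry, so their conjecture follows from classical work of Fuglister, Damerell and Georgiacodis (see Proposition \ref{p:array}). We claim no novelty for that case. What is left is the {\em balanced} case, where there is a third parameter $\gamma_{d-1}$ and where we know of no earlier bound for non-regular graphs. We prove the following result:

\begin{maintheorem*}
Let $\Gamma$ be a distance-biregular graph with diameter $d$ and girth $2d-2$. Then $d\le7$. If $d$ is even, in particular if $\Gamma$ is not regular, then $d\in\{4,6\}$.
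\end{maintheorem*}

This is best possible for even diameter, and so answers Lato's question for non-regular graphs. For regular graphs it lowers the bound of \cite{ckn} from $14$ to $7$. We have not been able to decide whether $d=5$ or $d=7$ occurs.

The paper is organized as follows. In Section \ref{s:prel} we reduce to the balanced case and compute the multiplicities of the eigenvalues. Section \ref{s:conj} introduces the integer attached to a conjugate pair, and Section \ref{s:two} studies the eigenvalues $2$-adically. Even diameters at least $12$ are excluded in Section \ref{s:large}, and diameters $10$ and $8$ in Section \ref{s:small}. Section \ref{s:odd} treats odd diameter.

The use of multiplicities to bound the degrees of eigenvalues goes back to \cite{fh,bi,dam1}. Reduction modulo small primes was used by Fuglister \cite{fug3}, and after him in \cite{ckn,as}. Our main new tool is Lemma \ref{l:xi}. Section \ref{s:small} also uses Runge's method and an argument in the spirit of Dem'janenko and Manin.

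\section{Preliminaries and first results}\label{s:prel}

Throughout, $\Gamma=(V,E)$ is distance-biregular with diameter $d$ and girth $2d-2$. The vertices of $A$ and $B$ have degrees $k+1$ and $l+1$, with $k\le l$. By the girth, $\gamma_i^\pi=1$ for $1\le i\le d-2$. We will use two known theorems.

A {\em Moore geometry} of diameter $r$ \cite{bd} has $k+1$ points on each line and $l+1$ lines on each point, and any two points are joined by exactly one path of length at most $2r$ in the incidence graph.

\begin{theorem}[{\cite{bi,dam1,fug1,dg,dam2,fug2}; see \cite[Section 6.8]{bcn}}]\label{t:moore}
A Moore geometry with $kl>1$ has diameter at most two.
\end{theorem}

\begin{theorem}[\cite{ckn}]\label{t:ckn}
A bipartite distance-regular graph with valency at least three, diameter $d$ and girth $2d-2$ has $d\le14$ and $d\neq11$.
\end{theorem}

\begin{proposition}\label{p:array}
If $\Gamma$ is unbalanced, then $d\in\{4,6\}$. If $\Gamma$ is balanced, then $\gamma^A_{d-1}=\gamma^B_{d-1}=c$ with $2\le c\le k$, and $k=l$ when $d$ is odd.
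\end{proposition}
\begin{proof}
If $\Gamma$ is unbalanced, then $d=2r+2$ is even, and in one of the classes all distances are at most $2r$. As the girth is $4r+2$, this class is the point set of a Moore geometry of diameter $r$. Since $\Gamma$ is not a cycle, Theorem \ref{t:moore} gives $r\le2$.

Let $\Gamma$ be balanced. If $d$ is even, counting from both ends the geodesics between two vertices at distance $d-1$ gives $\gamma^A_{d-1}=\gamma^B_{d-1}$. If $d$ is odd, the same count at distance $d$ gives $(l+1)\gamma^A_{d-1}=(k+1)\gamma^B_{d-1}$, and counting all geodesics of length $d$ gives $l(k+1-\gamma^A_{d-1})=k(l+1-\gamma^B_{d-1})$. These force $k=l$. Finally, $c\ge2$ by the girth, and $c\le k$ because $\beta^\pi_{d-1}\ge1$ for both classes.
\end{proof}

{\em Until the end of Section \ref{s:small} we assume that $\Gamma$ is balanced and that $d=2r+2$ with $r\ge3$.} Set
\[
Q=kl,\qquad \sigma=k+l,\qquad e=c-1,\qquad \ep=e/\sqrt Q\in(0,1),
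\]
and write $\ep^2=K/L$ in lowest terms, so that $L\mid Q$. Let $S_j$ be the polynomials with $S_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$, and put
\[
F=S_r+\ep S_{r-1},\qquad H(X)=\sum_{j=0}^{r-1}S_j(X)^2\in\bZ[X^2],\qquad N(X)=1+\ep X+\ep^2 .
\]
Evaluating signs shows that the zeros of $F$ are $x_j=2\cos\theta_j$, where
\begin{equation}\label{e:zeros}
\frac{j\pi}{r+1}<\theta_j<\frac{2j\pi}{2r+1},\qquad j=1,\dots,r.
\end{equation}
For a zero $x$ we always write $y=x^2$ and $t=\sqrt Q\,x$. The numbers $t$ are the zeros of the monic integer polynomial $f(T)=Q^{r/2}F(T/\sqrt Q)$, and
\begin{equation}\label{e:fQ}
f(Q+1)=c(1+Q+\dots+Q^{r-1})+Q^r.
\end{equation}
Let $\dot F$ be the derivative of $F$. The Christoffel--Darboux formula and the identities $S_r^2-XS_rS_{r-1}+S_{r-1}^2=1$ and $(4-X^2)H=2r+1-S_r^2+S_{r-1}^2$ give, at a zero $x$,
\begin{equation}\label{e:H}
H=\dot F\,S_{r-1},\qquad NS_{r-1}^2=1,\qquad (4-x^2)H=2r+1+\frac{1-\ep^2}{N}.
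\end{equation}

Let $M$ be the $A\times B$ adjacency matrix of $\Gamma$, and let $\Pi(T)=(T+\sigma)(Q+1-T)$.

\begin{proposition}\label{p:mult}
Every zero $t$ of $f$ is an eigenvalue of $M^\top M-\sigma I$, and its multiplicity $m_t$ satisfies $m_t\,\Pi(t)H(x)=Q|E|$.
\end{proposition}
\begin{proof}
Let $Z=M^\top M-\sigma I$, $U_j(T)=Q^{j/2}S_j(T/\sqrt Q)$, $U_{-1}=0$ and $P_j=U_j-U_{j-1}$. The matrix $MP_j(Z)$ counts the non-backtracking walks of length $2j+1$. Hence all entries of $Mf(Z)$ equal $c$, and every eigenvalue of $Z$ other than $-\sigma$ and $Q+1$ is a zero of $f$. By the girth, the trace of $M^\top MP_j(Z)$ is $|E|\delta_{j0}$ for $j<2r$. Since $(Q+1-T)U_j=QP_j-P_{j+1}$, summing over the zeros of $f$ gives
\[
\sum_t m_t\Pi(t)S_j(x)=Q|E|\delta_{j0},\qquad 0\le j\le2r-2.
\]
As $S_iS_j=S_{|i-j|}+S_{|i-j|+2}+\dots+S_{i+j}$, the $r\times r$ matrix with entries $(m_t\Pi(t)/Q|E|)^{1/2}S_j(x)$, $0\le j<r$, is orthogonal. The result follows.
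\end{proof}

\section{Conjugate eigenvalues}\label{s:conj}

A {\em conjugate pair} consists of two distinct zeros $t,t'$ of $f$ that are conjugate over $\bQ$, taken in either order. We write $x',y',H',N'$ for the values attached to $t'$, and we use the same name for the pair $x,x'$. Conjugate eigenvalues have equal multiplicities, so
\begin{equation}\label{e:equal}
\Pi(t)H=\Pi(t')H'.
\end{equation}

\begin{lemma}\label{l:deg}
Every zero of $f$ has degree at most two over $\bQ$. Of two different conjugate pairs, one lies between the members of the other.
\end{lemma}
\begin{proof}
Put $X=T/\sqrt Q$. By Proposition \ref{p:mult} and \eqref{e:H}, $t$ is a zero of
\[
g(T)=m_t\,\Pi(T)\bigl((2r+1)N(X)+1-\ep^2\bigr)-Q|E|(4-X^2)N(X)\in\bQ[T],
\]
which has degree at most three. Since $e<k$, we have $e+Q/e>\sigma\ge2\sqrt Q$, $g(-e-Q/e)<0$ and $g(-\sigma)\ge0$. So $g$ has at most two zeros, counted with multiplicity, in $(-2\sqrt Q,2\sqrt Q)$. All conjugates of $t$ lie in this interval, and the first claim follows. For a conjugate pair, $g(2\sqrt Q)>0$ shows that, in this interval, $g$ is negative exactly between $t$ and $t'$. The second claim follows because $g$ increases with $m_t$ there.
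\end{proof}

Let $v$ be an extension to $\overline\bQ$ of the $q$-adic valuation, with $v(q)=1$. Integrality, units and congruences will refer to $v$. If $v(\ep)\ge0$, all zeros of $F$ are integral. If $v(\ep)<0$, that is $q\mid L$, exactly one zero is not integral. It has valuation $v(\ep)$, and we call it {\em special}. The others reduce to the zeros of $S_{r-1}$.

By \eqref{e:equal}, for a conjugate pair the number
\begin{equation}\label{e:xi}
\xi=\frac{c\,(t+\sigma)H}{Q+1-t'}=\frac{c\,(t'+\sigma)H'}{Q+1-t}
\end{equation}
is equal to its own conjugate, so it is a positive rational number.

\begin{lemma}\label{l:xi}
The number $\xi$ is an integer. Moreover:
\begin{enumerate}
\item if $v(cQ)>0$ and neither member of the pair is special, then $Q+1-t'$ is a unit, so that $v(\xi)=v(c)+v(t+\sigma)+v(H)$;
\item if $x'$ is special, then $v(\xi)\ge\min\{v(H),v(Q)\}\ge0$.
\end{enumerate}
\end{lemma}
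\begin{proof}
If $v(Q)>0$, every non-special zero has $v(t)>0$, so $Q+1-t$ is a unit. If $v(Q)=0<v(c)$, then $f(Q+1)$ is a unit by \eqref{e:fQ}. This proves Part 1.

Let $x'$ be special. Then $v(Q+1-t')=v(f(Q+1))$. If $v(c)\ne rv(Q)$, this is at most $v(c)$ by \eqref{e:fQ}, and the first expression in \eqref{e:xi} gives $v(\xi)\ge v(H)$. If $v(c)=rv(Q)$, the second expression gives $v(\xi)\ge v(c)+2(r-1)v(\ep)\ge v(Q)$. This proves Part 2.

It remains to prove $v(\xi)\ge0$ when $v(Q)=0$. By \eqref{e:H}, both $v(H)$ and $v(H')$ are at least $v(t-t')\ge\min\{v(Q+1-t),v(Q+1-t')\}$. So one of the two expressions in \eqref{e:xi} is integral.
\end{proof}

\begin{lemma}\label{l:size}
For a conjugate pair we have
\begin{equation}\label{e:size1}
\xi\le\max\Bigl\{\frac{2r+3}{2-x},\ \frac{2r+2}{4-x^2}\Bigr\}\cdot\frac{Q}{Q+1-t'}.
\end{equation}
If $r\ge4$ and $\alpha=\pi/(r+1)$, then also
\begin{equation}\label{e:size2}
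\xi<\frac{r+1}{2\sin^2\alpha}\cdot\frac{Q}{Q+1-2\sqrt Q\cos\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma=c/\sqrt Q\in(\ep,1]$. From $(k-c)(l-c)\ge0$ and convexity in $\gamma$,
\begin{equation}\label{e:gam}
c(t+\sigma)\le Q(1+\gamma x+\gamma^2)\le Q\max\{N,2+x\}.
\end{equation}
If $x\ge-1-\ep$, the maximum is $2+x$ and $N\ge1-\ep$. Then \eqref{e:H} gives $(2+x)H\le(2r+3)/(2-x)$, and $2r+3$ may be replaced by $2r+2$ if $x\ge0$. If $x<-1-\ep$, the maximum is $N<1$, and \eqref{e:H} gives $NH\le(2r+2)/(4-x^2)$. This proves \eqref{e:size1}.

For \eqref{e:size2}, order the pair so that $x\ne x_1$. By \eqref{e:zeros}, $x<2\cos2\alpha$, and $x>-2\cos\alpha$ unless $x=x_r$. So the bounds just found are less than $(r+1)/(2\sin^2\alpha)$, except possibly the bound for $NH$ at $x_r$. There $NH=\sum_{i=1}^r(\sin i\phi/\sin r\phi)^2$, with $\phi=\pi-\theta_r<\alpha$. This sum increases with $\phi$ on $(0,\pi/r)$, and its value at $\alpha$ is $(r+1)/(2\sin^2\alpha)$. Finally, $t'<2\sqrt Q\cos\alpha$.
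\end{proof}

The right side of \eqref{e:size2} decreases as $Q\ge4$ increases. For a conjugate pair put $s=x+x'$ and $p=xx'$. The numbers $p$, $s^2$ and $\ep s$ are rational. For $r\geq4$, let $\eta$ be the second elementary symmetric function of the other zeros of $F$. Comparing coefficients gives $\eta=s^2-p+\ep s-(r-1)$.

\begin{lemma}\label{l:eta}
Suppose that $v(\ep)<0$ and that neither member of a conjugate pair is special.
\begin{enumerate}
\item If $v(sH)>-v(\ep)$, then $v(t'+\sigma)\ge v(e)+v(H)$.
\item In any case, $v(\ep s)\ge-v(\xi)$.
\end{enumerate}
Consequently $\xi\eta\in\bZ$ for every conjugate pair, if $r\ge4$.
\end{lemma}
\begin{proof}
Let $\mu=Q+1-\sigma-t-t'$, so that $\Pi(t)-\Pi(t')=(t-t')\mu$. Subtracting the last identities of \eqref{e:H} for $x$ and $x'$, and then using \eqref{e:equal}, we get
\[
sH-\frac{\ep(1-\ep^2)}{NN'}=(4-y')\frac{H-H'}{x-x'}=-\frac{(4-y')\sqrt Q\,\mu H}{\Pi(t')}.
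\]
The second term on the left has valuation exactly $-v(\ep)$. The right side has valuation at least $v(e)-v(\ep)+v(H)-v(t'+\sigma)$. This gives Part 1, and also $v(\ep s)\ge\min\{-v(H),-v(t'+\sigma)\}$. Part 2 then follows from Lemma \ref{l:xi}. The rational number $\eta$ is integral at $v$ unless one of the other zeros is special, and in that case Part 2 applies.
\end{proof}

\section{The $2$-adic behaviour of the eigenvalues}\label{s:two}

In this section $q=2$. By Lemma \ref{l:deg}, the residue of an integral zero $x$ lies in $\bF_4$, and the valuations $v(x)$ and $v(y-1)$ lie in $\frac12\bZ\cup\{\infty\}$. Modulo $2$, the zeros of $S_j+S_{j-1}$ are the elements $\zeta+\zeta^{-1}$ with $\zeta^{2j+1}=1\ne\zeta$. They all lie in $\bF_4$ only if $j\le2$. Since $v(\ep)=0$ would give $\ep\equiv1$, we conclude that $v(\ep)\ne0$. Put
\[
(n,\delta,F_0)=\begin{cases}(r+1,\ \ep,\ F)&\text{if }v(\ep)>0,\\ (r,\ 1/\ep,\ F/\ep)&\text{if }v(\ep)<0.\end{cases}
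\]
Then $v(\delta)>0$, and $F_0$ is $S_{n-1}+\delta S_{n-2}$ or $S_{n-1}+\delta S_n$, respectively. If a zero $x$ is a unit, \eqref{e:H} gives
\begin{equation}\label{e:vH}
v(H)=v(2n+\delta xw)=\sum_{\tilde x}v(x-\tilde x),
\end{equation}
where $w\equiv1$ and $\tilde x$ runs over the other zeros congruent to $x$.

\begin{lemma}\label{l:n}
We have $n\in\{3,4,5,6,12\}$.
\end{lemma}
\begin{proof}
Write $n=2^a(2j+1)$. Then $F_0\equiv X^{2^a-1}(S_j+S_{j-1})^{2^{a+1}}$, so $j\le2$. If $a\ge1$, there are $2^a-1$ zeros of valuation at least $1/2$, while the coefficient of $X$ in $F_0$ is $\pm n/2$. Hence $a-1\ge2^{a-1}-1$, and $a\le2$.

Suppose $j=2$. For a unit zero $x$, the residue of $y$ is not in $\bF_2$, so $\bQ_2(t)$ is the unramified quadratic extension of $\bQ_2$. Thus each of the $2^{a+1}-1$ terms of the sum in \eqref{e:vH} is at least $1$. On the other hand, $\delta x$ is a rational multiple of $t$, so the residue of $\delta x/2^{v(\delta)}$ is not in $\bF_2$. Therefore $v(H)\le v(2n)=a+1$, and this forces $a=0$.
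\end{proof}

Let $n\in\{6,12\}$, and let $\cC$ be the set of the $2n/3$ zeros congruent to $1$. Write $S_{n-1}(X)=XR(X^2)$, so that $R(Y)$ is
\[
(Y-1)(Y-3)\qquad\text{or}\qquad(Y-1)(Y-2)(Y-3)(Y^2-4Y+1).
\]
For $x\in\cC$, the equation $F_0(x)=0$ gives $v(R(y))=v(\delta)$. Put $\kappa=2$ if $n=6$, and $\kappa=5/2$ if $n=12$.

\begin{lemma}\label{l:cluster}
Let $n\in\{6,12\}$. Then $v(\delta)\ge\kappa$, and $v(H)\ge\kappa$ on $\cC$. The set $\cC$ contains a pair with $t,t'$ conjugate over $\bQ_2$. If $n=12$, then $v(Q)$ is odd and $\cC$ consists of four such pairs.
\end{lemma}
\begin{proof}
If $x\in\cC$ and $t\notin\bQ_2$, then $x'\in\cC$ as well. Suppose first that $v(Q)$ is odd. Then $t\notin\bQ_2$ for all $x\in\cC$, and $v(\delta)\in\frac12+\bZ$. If $n=12$, then $v(R(y))\ge2$. If $n=6$, then $v(R(y))$ is either $1$ or at least $2$. In both cases $v(\delta)\ge5/2$.

Now let $v(Q)=2i$ and $x_0=2^i/\sqrt Q$. For $x\in\cC$, the unit $x/x_0=t/2^i$ has degree at most two, so $v(x-x_0)\ge1/2$. Hence $v(F_0(x_0))\ge n/3$. As $x_0^2$ is a rational unit, $v(R(x_0^2))$ is at least $3$ for $n=6$ and at least $4$ for $n=12$. It follows that $v(\delta)\ge n/3$. For $n=12$, the two sides of \eqref{e:vH} would be $3$ and at least $7/2$, which is absurd. For $n=6$, suppose that $t\in\bQ_2$ for all $x\in\cC$. Then $v(\delta)=v(R(y))\ge3$, and the two sides of \eqref{e:vH} would be $2$ and at least $3$. So the required pair exists. In all cases \eqref{e:vH} gives $v(H)\ge\kappa$.
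\end{proof}

\begin{lemma}\label{l:div}
If $n\in\{6,12\}$ and $v(\ep)<0$, then $v(\xi)\ge2\kappa+1$ for every conjugate pair in $\cC$.
\end{lemma}
\begin{proof}
We first find a pair in $\cC$ with $v(sH)>v(\delta)$. If $v(\delta)\le v(2n)$, any pair will do, because $v(H)\ge v(\delta)$ and $v(s)>0$.

Let $v(\delta)>v(2n)$, so that $v(H)=v(2n)$. There is a pair in $\cC$, conjugate over $\bQ_2$, with $v(y-1)\ge1$. For $n=6$ this holds because $v(R(y))>2$. For $n=12$ it holds because $\sum_{\cC}v(y-1)=v(F_0(1)F_0(-1))=2v(\delta)>4$. For this pair, $v(y-1)+v(y-3)=v(\delta)-v(2n)+2>2$. So there is $y_0\in\{1,3\}$ with $v(y'-y_0)=v(y-y_0)>1$. The other zeros $\rho$ of $R$ have $v(\rho-y_0)\le1$, and $v(\dot R(y_0))=v(2n)-1$. Hence
\[
v(R(y)-R(y'))=v(2n)-1+v(x-x')+v(s).
\]
Since $R(y)=-\delta S_n(x)/x$, the left side is at least $v(\delta)+v(x-x')$. Thus $v(sH)>v(\delta)$.

By Lemma \ref{l:eta}, this pair has $v(t'+\sigma)\ge v(e)+\kappa$. Every $x\in\cC$ has $v(t)=v(e)+v(\delta)\ge v(e)+\kappa$. So $v(t+\sigma)\ge v(e)+\kappa$ throughout $\cC$, and Lemma \ref{l:xi} gives $v(\xi)\ge v(ce)+2\kappa$. Finally, $ce$ is even.
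\end{proof}

\section{Even diameter at least $12$}\label{s:large}

By Lemma \ref{l:n}, $r\in\{3,4,5,6,11,12\}$.

\begin{proposition}
We have $r\notin\{6,11,12\}$.
\end{proposition}
\begin{proof}
Here $v$ is $2$-adic. If $r=6$, then $n=6$ and $v(\ep)\le-2$, so $Q\ge16$. By Lemmas \ref{l:cluster} and \ref{l:div}, some pair has $32\mid\xi$. But \eqref{e:size2} gives $\xi<31$.

If $r=12$, then $n=12$ and $v(\ep)\le-5/2$, so $Q\ge32$. All four pairs in $\cC$ have $64\mid\xi$. As $|\cC|=8$, the set $\cC$ contains some $x_j$ with $4\le j\le9$. Then $-1.28<x_j<1.14$, and \eqref{e:size1} gives $\xi<31.4\,Q/(\sqrt Q-1)^2<47$.

If $r=11$, then $n=12$ and $v(\ep)\ge5/2$. So $c\equiv1\pmod 8$ and $Q\ge c^2\ge81$. Since $Q$ is even, all four pairs in $\cC$ have $8\mid\xi$ by Lemmas \ref{l:xi} and \ref{l:cluster}. At least two of these pairs contain some $x_j$ with $3\le j\le9$. Then $-1.56<x_j<1.42$, and \eqref{e:size1} gives $\xi<55$. So the odd part of $\xi$ is $1$, $3$ or $5$ for these two pairs. At any prime dividing $c$, at least one of the two pairs has no special member. By Lemma \ref{l:xi}, each prime power dividing $c$ therefore divides one of the two values of $\xi$. Hence $c\mid15$, which is impossible.
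\end{proof}

\begin{proposition}
We have $r\ne5$.
\end{proposition}
\begin{proof}
For a conjugate pair, write
\[
X^5+\ep X^4-4X^3-3\ep X^2+3X+\ep=(X^2-sX+p)(X^3+g_1X^2+\eta X+g_3).
\]
Comparing coefficients gives $sg_1=\eta+p+4$, $sg_3=p\eta-3$ and $\ep=g_1-s=pg_3$. Hence $s^2=(p+1)(4+\eta-\eta p)$. The coefficient of $X^2$, multiplied by $s$, now gives
\begin{equation}\label{e:five}
(\eta^2+3\eta+1)p^2-(2\eta+5)p-(\eta+1)(\eta+3)=0.
\end{equation}
So the discriminant $D=4\eta^4+28\eta^3+68\eta^2+72\eta+37$ is a rational square.

We claim that neither $2$ nor $3$ divides $L$. Suppose that $v(\ep)<0$ for some $q\in\{2,3\}$. A non-special zero satisfies $y^2-3y+1\equiv0$, and this polynomial is irreducible modulo $q$. So the zero belongs to a pair conjugate over $\bQ_q$, with $y\not\equiv y'$, $p\equiv\pm1$ and $s^2\equiv3+2p\not\equiv0$. In particular $v(\eta)=v(\ep)$. If $q=2$ and $v(\eta)=-1$, then $4D\equiv3\pmod4$, which is not a square. Thus $-v(\ep)>v(10)$ in both cases, and \eqref{e:H} gives $(4-y)H/10\equiv1$.

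Put $\beta=\sigma/\sqrt Q$. By \eqref{e:equal}, the ratio of $(\beta+x)(4-y')$ to $(\beta+x')(4-y)$ is congruent to $1$. As $y\not\equiv y'$, it follows that $\beta$ is integral and $\beta s\equiv-(4+p)$. The rational number $z=k/(t+t')$ satisfies $s^2z^2-\beta sz+1=0$. So $5z^2+5z+1\equiv0$ or $z^2+3z+1\equiv0$, and neither is solvable in $\bF_q$. This proves the claim.

Now let $v$ be $2$-adic. By the claim $n=6$, so $4\mid e$ and $Q\ge25$. Take a conjugate pair in $\cC$. Here $Q+1-t'$ is a unit whether $Q$ is even or odd, so $4\mid\xi$. By \eqref{e:size2}, $\xi<18$, so $\xi$ has no prime factor other than $2$ and $3$. By the claim $\eta$ is integral at $2$ and $3$, and Lemma \ref{l:eta} gives $\eta\in\bZ$.

Since $D=(2\eta^2+7\eta+5)^2-(\eta^2-2\eta-12)$, the integer $D$ lies strictly between consecutive squares if $\eta\le-4$ or $\eta\ge5$. For $\eta=-3,\dots,4$ its values are $1$, $5$, $9$, $37$, $209$, $741$, $1945$, $4229$. By \eqref{e:five}, either $p=0$, or $(\eta,p)$ is $(-3,-1)$ or $(-1,-3)$. In the first case $\ep=0$. In the others $s=0$, and the coefficient of $X^2$ gives $\ep(p+3+1/p)=0$. This contradicts $\ep>0$.
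\end{proof}

\section{Diameters $10$ and $8$}\label{s:small}

The polynomials $F$ of degrees $3$ and $4$ also arise for Moore geometries \cite{fug1,dam2,fug2}, and the fact that $f$ cannot split over $\bQ$ may be implicit in those papers. We include proofs.

\subsection{Diameter $10$}

Let $r=4$, so that $F=X^4+\ep X^3-3X^2-2\ep X+1$ and $H=(y-1)^3+3$. Split the zeros into two pairs with products $p$ and $1/p$. Then $j=p+1/p$ is a root of the resolvent cubic
\begin{equation}\label{e:res}
(j^2-4)(j+3)=\ep^2(2j+5).
\end{equation}
If $p=u/w$ is rational, in lowest terms with $u>0$, this reads
\begin{equation}\label{e:uw}
\ep^2=\frac{(u-w)^2(u+w)^2(u^2+3uw+w^2)}{u^2w^2(u+2w)(2u+w)}.
\end{equation}
Since $0<\ep<1$, we get
\begin{equation}\label{e:range}
\max\{|p|,1/|p|\}\in\begin{cases}(1,1.88)&\text{if }p>0,\\(1,1.54)\cup(2.61,2.88)&\text{if }p<0.\end{cases}
\end{equation}
In particular $u\ge2$ and $|uw|\ge6$. By \eqref{e:uw}, $u^2w^2$ divides $Q$.

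\begin{lemma}\label{l:four}
If $r=4$, all zeros of $f$ are rational.
\end{lemma}
\begin{proof}
Take a conjugate pair, with $p=u/w$. Here $\eta=1/p$, so $u\mid\xi$ by Lemma \ref{l:eta}. At the prime $2$ we have $n\in\{4,5\}$, so every integral zero has $y\not\equiv1$, and hence $H\equiv0$. Therefore $\xi$ is even: use Lemma \ref{l:xi} if $Q$ is even, and note that $Q+1-t'$ is a unit if $Q$ is odd. Since $Q\ge36$, \eqref{e:size2} gives $\xi<10$. If $u=8$, then $|w|\ge3$ and $Q\ge576$, and \eqref{e:size2} gives $\xi<8$. Thus $u\in\{2,3,4,6\}$.

Suppose that the other two zeros are also conjugate. Then $|w|\in\{2,3,4,6\}$, so $2/3\le|p|\le3/2$. But by Lemma \ref{l:deg} one of the pairs is $x_1,x_4$, and $|x_1x_4|>2$ by \eqref{e:zeros}. So the other two zeros of $f$ are rational.

Let $s_2$ be the sum of the corresponding zeros of $F$. The coefficients of $F$ give $ss_2=-(j+3)$ and $(\eta+2)s+(p+2)s_2=0$. Hence
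\[
s_2^2=\frac{(\eta+2)(\eta^2+3\eta+1)}{2\eta+1},\qquad s_2^2-4\eta=\frac{\eta^3-3\eta^2+3\eta+2}{2\eta+1}.
\]
Both numbers are rational squares divided by $Q$. So
\[
(w+2u)(w^2+3uw+u^2)(w^3-3w^2u+3wu^2+2u^3)
\]
is a square. The middle factor is odd, and its resultants with the other two are $\pm1$ and $\pm16$. It is therefore plus or minus a square. For $u=4$ it is congruent to $5$ modulo $8$. For the other values of $u$, \eqref{e:range} leaves the following cases:
\[
\begin{array}{c|l|l}
u&w&w^2+3uw+u^2\\\hline
2&3,\ -3&31,\ -5\\
3&2,\ 4,\ 5,\ -2,\ -4,\ -8&31,\ 61,\ 79,\ -5,\ -11,\ 1\\
6&5,\ 7,\ 11,\ -5,\ -7,\ -17&151,\ 211,\ 355,\ -29,\ -41,\ 19
\end{array}
\]
Thus $p=-3/8$, $6\mid\xi$ and $Q\ge576$. By symmetry $s^2=(p+2)(p^2+3p+1)/(2p+1)=13/128$, so we may take $-0.8<x<0<x'<0.8$. Now \eqref{e:size1} gives $\xi<6$, a contradiction.
\end{proof}

\begin{lemma}\label{l:rank}
The elliptic curve $\cE:Y^2=(Z-1)(Z-9)(Z+9)$ has $\cE(\bQ)\cong\bZ\times(\bZ/2\bZ)^2$.
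\end{lemma}
\begin{proof}
The descent map $(Z-1,Z-9)$ embeds $\cE(\bQ)/2\cE(\bQ)$ in the group of the $32$ pairs of square classes $\pm(d_1,d_2)$, with $d_1\in\{1,2,5,10\}$ and $d_2\in\{1,2,3,6\}$. The points $(0,9)$, $(9,0)$, $(1,0)$ map to $(-1,-1)$, $(2,1)$, $(-5,-2)$. These generate a subgroup of order $8$, with coset representatives $(1,d_2)$. A point mapping to $(1,d_2)$, with $d_2\neq1$, has $Z=1+a^2/b^2$ for coprime $a,b$, and $a^2+10b^2$ is $d_2$ times a square. This is impossible $5$-adically for $d_2=2,3$, and modulo $3$ for $d_2=6$. So the rank is one. No point of order two has trivial image, and $|\cE(\bF_7)|=8$. This determines the torsion.
\end{proof}

\begin{proposition}
We have $r\ne4$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:four}, all $t$ are rational, so $v(x)\in\frac12v(Q)+\bZ$ for every zero and every $v$. At an odd prime with $v(Q)$ odd we would have $v(\ep)\ne0$. Then $F$ would have a unit zero, since $S_4$ and $S_3$ do, which is absurd. At the prime $2$ we must have $n=4$. Three zeros then have positive valuation, and the coefficient of $X$ in $F_0$ is $-2$. So some zero has valuation $1/2$. Hence $Q$, $\ep^2$ and all $y$ are twice rational squares. If $q\mid K$, then $y^2-3y+1\equiv0\pmod q$, which for such $y$ is impossible when $q\le5$. So $K$ is coprime to $30$.

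The three roots $j_i$ of \eqref{e:res} are rational and distinct. Put $Z_i=9/(2j_i+5)$ and $\lambda=\sqrt8\,\ep\in\bQ$. By \eqref{e:res}, the points $P_i=(Z_i,\lambda Z_i)$ lie on $\cE$. They are collinear and not of order two. By Lemma \ref{l:rank} we can write $P_i=m_iG+T_i$, where $G\in\cE(\bQ)$ has infinite order, $2T_i=O$, $\gcd(m_1,m_2,m_3)=1$ and $m_1+m_2+m_3=0$. One of the $m_i$, say $m_1$, is even.

Let $q$ be a prime dividing $K$. The curve has good reduction at $q$, and all three $P_i$ reduce to points of order two. So $2G$ reduces to $O$, and $P_1\equiv T_1\pmod q$. Thus $Z_1$ is congruent to the same one of $1$, $9$, $-9$ for every prime dividing $K$.

Let $u/w$ correspond to $j_1$. Up to factors $\pm2$, $\pm18$ and the denominator $(u+2w)(2u+w)$, the numbers $Z_1-1$, $Z_1-9$, $Z_1+9$ are
\[
a_1=(u-w)^2,\qquad a_2=(u+w)^2,\qquad a_3=u^2+3uw+w^2.
\]
These are coprime to the denominator in \eqref{e:uw}, except that $3$ may divide $a_1$. So at most one of them has a prime factor larger than $5$. Moreover, $9\mid u-w$ would give $3\mid K$. As $K$ is coprime to $30$, two of the statements $a_1\in\{1,9\}$, $a_2=1$, $a_3=\pm1$ hold. The differences of the $a_i$ are $4uw$, $uw$ and $5uw$, so $|uw|\le2$. This contradicts $|uw|\ge6$.
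\end{proof}

\subsection{Diameter $8$}

\begin{proposition}
We have $r\ne3$.
\end{proposition}
\begin{proof}
Here $f=T^3+eT^2-2QT-eQ$ and $H=y^2-y+2$. By Lemma \ref{l:deg}, $f$ has a zero $a\in\bZ$. With $b=a+e$,
\[
Q(a+b)=a^2b,\qquad f=(T-a)(T^2+bT+P),\qquad P=ab-2Q.
\]
Write $(a,b)=(gu,gw)$ with $g=\gcd(a,b)$, and put $h=u+w$ and $z=b/a$. Then $h\mid g^2$ and $\ep^2=(w-u)^2h/(u^2w)$.

If the quadratic factor splits, its discriminant shows that $Y^2=4Z^3+Z^2-2Z+1$ has a rational point with $Z=a/b$. This is the curve $14a4$ of \cite{cre}. It has exactly six rational points, and the five affine ones have $Z\in\{0,\pm1\}$. These values are impossible. So the zeros $t,t'$ of the quadratic factor are a conjugate pair.

Define the forms
\begin{gather*}
C=a^3+b^3,\qquad W=2a^4+a^3b+a^2b^2-ab^3+b^4,\\
J=(a^2+ab+2b^2)(4a^2-3ab+b^2).
\end{gather*}
Reducing $H$ modulo the quadratic factor gives $a^4H=W+Ct'$ and $a^4HH'=J$. We subtract the equation $\xi(Q+1-t')=c(t+\sigma)H$ from its conjugate, and we also eliminate $\sigma$ between the two. This gives $\xi a^4=c(W-\sigma C)$ and
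\begin{equation}\label{e:three1}
cJ=\xi\bigl((Q+1)C+W\bigr).
\end{equation}
Since $e\sigma=e^2+Q-(k-e)(l-e)$, the first relation can be written as
\begin{equation}\label{e:three2}
e\xi/c=2b-3a+(k-e)(l-e)C/a^4.
\end{equation}

{\em Step 1: $a>0$.} If $b<0$, then $C<0$, so $H>H'$ when $t>t'$. By \eqref{e:equal}, $\Pi(t)<\Pi(t')$, that is $(k-1)(l-1)<|b|$. As $b^2<2Q$, this forces $k\le3$, so $g(w-u)=e\le2$. But $|h|\ge3$ divides $g^2$, so $g=2$ and $w-u=1$. Then $h$ is odd and cannot divide $4$.

If $a<0<b$, then $C>0$, and $0<\ep^2<1$ gives $1<|z|<5/4$. So $|u|\ge5$ and $w\ge6$, and \eqref{e:three2} gives $\xi>27$. But here $x=x_1<\sqrt2$ belongs to the pair, and \eqref{e:size1} gives $\xi<16$.

{\em Step 2: $\xi=2$ and $h$ is odd.} The pair is now $x=x_2\in(-1,0)$ and $x'=x_3<0$. So $H<2$, and \eqref{e:gam} gives $\xi<4$. Suppose that $u$ and $w$ are odd. Then $a,b,P$ are even and $8\mid J(u,w)$. We have
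\[
\xi^2\bigl((Q+1)^2+b(Q+1)+P\bigr)u^4=c^2(\sigma^2-b\sigma+P)\,J(u,w).
\]
If $Q$ is even, the bracket on the left is odd. If $Q$ is odd, it is congruent to $2$ modulo $4$, and the bracket on the right is even. In both cases $4\mid\xi$, a contradiction. So $h$ is odd and $2\mid L$. At the prime $2$ the non-special zeros have $H\equiv0$, so $\xi$ is even by Lemma \ref{l:xi}.

{\em Step 3: an auxiliary integer.} From now on all forms are evaluated at $(u,w)$. With $\xi=2$, equation \eqref{e:three1} becomes
\begin{equation}\label{e:curve}
g^2p_5=gp_4+2C,
\end{equation}
where $p_4=uw(3w-u)(w-u)$ and $p_5=2w^5-7uw^4+9u^2w^3-3u^3w^2+u^4w-4u^5$. A prime dividing $h$ divides $g$, and it does not divide $p_4\equiv-8u^4\pmod h$. By \eqref{e:curve}, it divides $g$ and $C$ to the same power. As $h\mid C$, we get $h\mid g$. The integer $\omega=2C/g=gp_5-p_4$ satisfies $\omega\equiv8u^4\pmod h$ and $\omega(\omega+p_4)=2Cp_5$. Now
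\begin{align*}
p_4&=-8u^4+18u^3h-13u^2h^2+3uh^3,\\
2Cp_5&\equiv-156u^7h+588u^6h^2-1036u^5h^3\pmod{h^4}.
\end{align*}
It follows that $\Omega=8u^4-\frac{75}2u^3h-\frac{157}{32}u^2h^2-\frac{58469}{256}uh^3$ satisfies $\Omega(\Omega+p_4)\equiv2Cp_5$ modulo $h^4$ in $\bZ[\frac12]$. Since $\omega+\Omega+p_4$ is invertible modulo $h$, we get $\omega\equiv\Omega\pmod{h^4}$. Therefore, with $\tau=1/(1+z)$,
\[
\Phi=\frac{256(\omega-\Omega)}{h^4}=\frac{512(1+z^3)}{a(1+z)^4}+58469\tau+1256\tau^2+9600\tau^3-2048\tau^4
\]
is an integer.

{\em Step 4: the value of $\Phi$.} By \eqref{e:three2}, the multiple $2b-3a$ of $g\ge3$ is less than $2$. So $1<z\le3/2$, $u\ge2$ and $a\ge hu=(1+z)u^2$. Equation \eqref{e:curve} reads
\[
p_5(1,z)=p_4(1,z)/a+2(1+z^3)/a^2>0.
\]
On $[1,\infty)$ the function $p_5(1,z)$ is increasing and convex. Its zero $z_0$ lies in $(1.3884216,\,1.3884217)$, and its derivative at $z_0$ exceeds $6.9$. Hence $a\ge10$ and $0<z-z_0<0.51/a$, which gives $z<3/2$. If moreover $z<7/5$ and $a>770$, then $z-z_0<0.262/a$.

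We apply these inequalities four times. In each row below, $z$ lies strictly between two Farey neighbours. This bounds $u$ and then $a$ from below, and gives the last column.
\[
\begin{array}{c|c|c|c}
\text{interval containing }z&u\ge&a>&z<\\\hline
(4/3,\ 3/2)&5&59&7/5\\
(18/13,\ 7/5)&18&773&25/18\\
(143/103,\ 25/18)&121&34962&168/121\\
(1319/950,\ 168/121)&1071&2.7\cdot10^6&1.3884218
\end{array}
\]
So $1.3884216<z<1.3884218$ and $a>2.7\cdot10^6$. These bounds give $25342.01<\Phi<25342.02$, which is a contradiction.
\end{proof}

\section{Odd diameter}\label{s:odd}

By Proposition \ref{p:array}, a graph with odd diameter is regular of valency $k+1\ge3$. By Theorem \ref{t:ckn}, only two values larger than $7$ have to be considered.

\begin{proposition}\label{p:odd}
We have $d\ne9$ and $d\ne13$.
\end{proposition}
\begin{proof}
Let $d=2m+1$ with $m\in\{4,6\}$. Keep $e=c-1$, $\ep=e/k$ and $N$ as before, and now put
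\[
D_j=S_j+S_{j-1},\qquad F=D_m+\ep D_{m-1},\qquad H=\sum_{j=0}^{m-1}D_j^2,\qquad f(T)=k^mF(T/k).
\]
The zeros $x$ of $F$ lie in $(-2,2)$, and all except the largest are less than $2\cos(4\pi/d)<1.14$. At a zero, $H=\dot FD_{m-1}$ and $(2-x)H=2m+(1-\ep^2)/N$. Put $t=kx$.

For $j\ge1$, the non-backtracking walks of length $2j$ within $B$ are counted by $P_j=k^jD_j(T/k)-k^{j-1}D_{j-1}(T/k)$, evaluated at $M^\top M-2kI$. We have $(k^2+1-T)k^jD_j(T/k)=k^2P_j-P_{j+1}$ for $j\ge1$, and $k^2+1-T=k^2+k-P_1$. So the proof of Proposition \ref{p:mult} gives
\[
m_t(k^2+1-t)H=k(k+1)|B|.
\]
Clearing denominators shows that $t$ has degree at most two. For a conjugate pair, the positive number
\[
\xi=\frac{cH}{k^2+1-t'}=\frac{cH'}{k^2+1-t}
\]
is rational. We have $f(k^2+1)=c\bigl(1+(k+1)(k+k^3+\dots+k^{d-4})\bigr)+(k+1)k^{d-2}$. The proof of Lemma \ref{l:xi} now shows that $\xi$ is an integer. Indeed, if $x'$ is special, then either $v(k^2+1-t')\le v(c)$, or $v(c)=(2m-1)v(k)$ and $v(H')\ge-(2m-2)v(k)$. The other cases are unchanged.

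Let $v$ be $2$-adic. Neither $D_m$ nor $D_{m-1}$ splits over $\bF_4$, so $v(\ep)=0$. Put $\delta=\ep-1$, so that $v(\delta)>0$ and $F=(X+2)S_{m-1}+\delta D_{m-1}$.

If $m=4$, then $F\equiv X^4$, so $v(\delta)=v(F(0))\ge2$. The coefficient of $X^2$ is $\delta-2$, so some zero has $v(x)=1/2$. It belongs to a pair conjugate over $\bQ_2$. For this pair $v(N)=v(2-x)=1/2$, so $v(H)\ge2$, while $v(k^2+1-t')\le1/2$. Thus $4\mid\xi$.

If $m=6$, four zeros are congruent to $1$, so $v(\delta)=v(F(1))\ge2$. These zeros have $v(H)=2$. If all four were in $\bQ_2$, then $v(H)\ge v(\dot F(x))\ge3$. So two of them form a conjugate pair. For this pair $k^2+1-t'$ is a unit, and again $4\mid\xi$.

In both cases $4$ divides $k-e=-k\delta$, so $c\le k-3$. Let $x$ be the smaller member of the pair. As $D_j(x)^2\le4/(2-x)$, we have $H\le4m/(2-x)<28$. Therefore $\xi<28(k-3)/(k-1)^2\le7/2$, a contradiction.
\end{proof}

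\begin{proof}[Proof of the Main Theorem]
The unbalanced case is Proposition \ref{p:array}. In the balanced case, Sections \ref{s:two}--\ref{s:small} exclude every even $d\ge8$. Odd $d$ forces $\Gamma$ to be regular, and Theorem \ref{t:ckn} and Proposition \ref{p:odd} exclude every odd $d\ge9$.
\end{proof}

The argument of Proposition \ref{p:odd} does not reach $d=7$. In that case $F$ can be $2$-adically close to $(X+2)(X^2-1)$, and nothing forces a conjugate pair to exist. This leaves the following problem:

\begin{problem*}
Is there a bipartite distance-regular graph with diameter $5$ and girth $8$, or with diameter $7$ and girth $12$?
\end{problem*}

\end{document}
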